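\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\st[1]{\lVert #1\rVert}
\newcommand\nat{\mathbb{N}}
\newcommand\diff{\smallsetminus}
\newcommand\ms{\circledast}

\title{A Short Proof of the Stature Formulas\\ for Noetherian Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stature of a Noetherian space is an ordinal that generalizes the
maximal order type of a well-partial-order. Goubault-Larrecq and
Laboureix computed it for sums, products, spaces of finite words and
spaces of finite multisets, relying on explicit descriptions of
sobrifications. We prove the same four formulas, for all Noetherian
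spaces, directly from the definition.

For products, the lower bound comes from a supermodular inequality for
statures, which matches Conway's recursion for the natural product.
Words and multisets are then reduced to products, and turn out to obey
one and the same ordinal recursion. Neither sobrifications nor
irreducible closed sets appear in the proof.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A topological space is \emph{Noetherian} if it has no infinite strictly
descending sequence of closed subsets. No separation axiom is assumed.
The closed subsets of such a space $X$ form a well-founded poset, and
the rank of $X$ in that poset is the \emph{stature} $\st X$. A
well-partial-order (\emph{wpo}) becomes a Noetherian space when its
downwards-closed sets are declared closed, and its stature is then its
maximal order type; see Blass and Gurevich~\cite{BG}.

Maximal order types of sums, products and finite words were determined
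by de Jongh and Parikh~\cite{dJP} and Schmidt~\cite{Schmidt}, and those
of finite multisets by Weiermann~\cite{Weiermann} and van der Meeren,
Rathjen and Weiermann~\cite{vdMRW}. Goubault-Larrecq and
Laboureix~\cite{GL} introduced statures of Noetherian spaces and showed
that all these formulas remain true there. This extension is no formal
consequence of the wpo case: for instance, a Noetherian space need not
have a chain of closed sets as long as its stature
\cite[Section~3]{GL}.

To state their result, call an ordinal $\epsilon$ \emph{critical} if
$\omega^\epsilon=\epsilon$. Let $a^\circ$ be $a+1$ if $a=\epsilon+n$
with $\epsilon$ critical and $n\in\nat$, and $a$ otherwise. Let
$\alpha'$ be $\alpha-1$ if $\alpha$ is finite and non-zero, and
$\alpha^\circ$ otherwise. If
$\alpha=\omega^{a_1}+\cdots+\omega^{a_m}$ in Cantor normal form, let
$\widehat\alpha=\omega^{a_1^\circ}+\cdots+\omega^{a_m^\circ}$.

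\begin{theorem}[{\cite[Sections 8, 10, 12 and 14]{GL}}]
\label{thm:main}
Let $X$ and $Y$ be Noetherian spaces of statures $\alpha$ and $\beta$.
Then:
\begin{enumerate}
\item $\st{X+Y}=\alpha\oplus\beta$;
\item $\st{X\times Y}=\alpha\otimes\beta$;
\item the space $X^*$ of finite words has stature
  $\omega^{\omega^{\alpha'}}$ if $\alpha\neq0$, and $1$ if $\alpha=0$;
\item the space $X^\ms$ of finite multisets has stature
  $\omega^{\widehat\alpha}$.
\end{enumerate}
\end{theorem}

The only proof we know of is the one in~\cite{GL}. For products, its
lower bound sorts a grid of rectangles and then treats successor and
limit exponents separately. For words and multisets, it starts from the
classification of irreducible closed sets and their inclusions due to
Finkel and Goubault-Larrecq~\cite{FGL}. For words it goes on to compute
a second invariant, the sobrification rank. In both cases the lower
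bounds come from several purpose-built families of closed sets, indexed
by lexicographic products of posets.

Our aim is to prove Theorem~\ref{thm:main} without that apparatus. Two
observations make this possible. The first is that closed sets satisfy
\[
  \st A\oplus\st B\leq\st{A\cup B}\oplus\st{A\cap B}.
\]
For two closed strips in a product, this gives exactly the inequality
by which Conway defines the natural product. The second is that lower
bounds are best sought in subspaces that are not closed. Once the
number of letters lying in a given open set is fixed, cutting a word or
a multiset into pieces becomes a continuous operation, and the product
formula applies.

Several ingredients are borrowed, although we prove them again.
Lemmas~\ref{lem:basic} and~\ref{lem:split} are in~\cite{GL}, as are, in
substance, Proposition~\ref{prop:prod:upper} and the upper bound in
Proposition~\ref{prop:mset:cut}; they follow the pattern
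of~\cite{dJP}. Lemma~\ref{lem:basic} also parallels the
semi-additivity of the ordinal length of modules
\cite{Gulliksen,Brookfield,Schoutens}. The inequality displayed above
belongs to the same family, and we claim no priority for the inequality
itself. Greedy factorization of words and the use of separating letters
are classical for wpos~\cite{dJP,Schmidt}, and
Proposition~\ref{prop:upper} generalizes arguments given in~\cite{GL}
for words over spaces of finite stature and for multisets.

\subsection{Outline}

Section~\ref{sec:prelim} collects the facts we need about ordinals and
topologies, and Section~\ref{sec:stature} proves the general
inequalities on statures. The four parts of Theorem~\ref{thm:main} are
proved in Sections~\ref{sec:sums} to~\ref{sec:msets}, one per section.
Apart from standard ordinal arithmetic, the only result we quote is
that the spaces in the theorem are Noetherian, which its statement
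presupposes.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Ordinals}

Cantor normal forms are written $\omega^{a_1}+\cdots+\omega^{a_m}$ with
$a_1\geq\cdots\geq a_m$. The natural sum $\oplus$ and the natural
product $\otimes$ add and multiply them as polynomials in $\omega$,
with $\omega^a\otimes\omega^b=\omega^{a\oplus b}$. Both operations are
strictly increasing in each argument, provided in the case of $\otimes$
that the other argument is non-zero. They dominate the ordinary sum
$\alpha+\beta$ and product $\alpha\beta$. Powers are always ordinary
ordinal powers. The ordinals below $\omega^a$ are closed under
$\oplus$, and those below $\omega^{\omega^a}$ are also closed under
$\otimes$. Finally,
\begin{equation}
\label{eq:sum}
  \alpha\oplus\beta=\min\{\gamma\mid
  \gamma>\xi\oplus\beta\text{ for all }\xi<\alpha,\
  \gamma>\alpha\oplus\eta\text{ for all }\eta<\beta\}.
\end{equation}
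The next lemma is one half of Conway's corresponding recursion for
$\otimes$ (\cite{Conway}; see \cite[Section~2]{Altman}). We include a
proof for completeness.

\begin{lemma}
\label{lem:conway}
If $\gamma\oplus(\xi\otimes\eta)>(\xi\otimes\beta)\oplus(\alpha\otimes\eta)$
for all $\xi<\alpha$ and $\eta<\beta$, then
$\gamma\geq\alpha\otimes\beta$.
\end{lemma}

\begin{proof}
Suppose $\gamma<\alpha\otimes\beta$. Detach the last terms of the
Cantor normal forms: $\alpha=\alpha_0+\omega^a$,
$\beta=\beta_0+\omega^b$, and
$\alpha\otimes\beta=\sigma+\omega^{a\oplus b}$. Then
$\gamma\leq\sigma\oplus\delta$ for some $\delta<\omega^{a\oplus b}$. By
\eqref{eq:sum} for $a\oplus b$, and after exchanging $\alpha$ and
$\beta$ if necessary, $\delta\leq\rho\otimes\omega^b$ for some
$\rho<\omega^a$. For $\xi=\alpha_0\oplus\rho$ and $\eta=\beta_0$,
expanding the products gives
\[
  (\xi\otimes\beta)\oplus(\alpha\otimes\eta)
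  =\sigma\oplus(\rho\otimes\omega^b)\oplus(\xi\otimes\eta)
  \geq\gamma\oplus(\xi\otimes\eta),
\]
contrary to the hypothesis.
\end{proof}

The formulas for words and for multisets are both governed by the
function
\[
  E(a)=\omega^{\omega^{a^\circ}}.
\]

\begin{lemma}
\label{lem:E}
The maps $a\mapsto a^\circ$ and $E$ are strictly increasing, and
$1+a\leq\omega^a<E(a)$. Moreover, $E(a)\leq\lambda$ for every ordinal
$\lambda$ such that:
\begin{enumerate}
\item[(i)] $\lambda\geq\omega$;
\item[(ii)] $\lambda\geq E(b)^n$ for all $b<a$ and $n\in\nat$;
\item[(iii)] if $a$ is critical, then $\lambda\geq a^n$ for all $n\in\nat$.
\end{enumerate}
\end{lemma}

\begin{proof}
By definition, $a\leq a^\circ\leq a+1$ and $(a+1)^\circ=a^\circ+1$,
which gives monotonicity. Since $a^\circ$ is never critical,
$a\leq a^\circ<\omega^{a^\circ}$, so $\omega^a<E(a)$; the inequality
$1+a\leq\omega^a$ is standard. For the last claim, $E(0)=\omega$ and
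$E(b+1)=E(b)^\omega$. If $a$ is a non-critical limit, then
$a^\circ=a=\sup_{b<a}b^\circ$, so $E(a)=\sup_{b<a}E(b)$. If $a$ is
critical, then $E(a)=(\omega^{\omega^a})^\omega=a^\omega$.
\end{proof}

\subsection{Topology}
\label{sec:topology}

Subsets always carry the subspace topology, and $X+Y$ is the
topological disjoint sum.

The topology of $X^*$ is generated by the sets
$\langle U_1,\dots,U_n\rangle=X^*U_1X^*\cdots U_nX^*$, with $n\in\nat$
and each $U_i$ open in $X$. These sets form a base. Indeed, let a word
$w$ of length $k$ lie in finitely many of them. For each, choose a
subword witnessing this, thereby assigning open neighborhoods to some
letters of $w$. If $W_j$ is the intersection of those assigned to the
$j$th letter ($X$ if there are none), then
$\langle W_1,\dots,W_k\rangle$ contains $w$ and is included in all the
given sets.

The space $X^\ms$ has the quotient topology for the map
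$\Psi\colon X^*\to X^\ms$ that forgets the order of letters. Let
$[U_1,\dots,U_n]=\Psi(\langle U_1,\dots,U_n\rangle)$. Its preimage
under $\Psi$ is the union of the sets
$\langle U_{\pi(1)},\dots,U_{\pi(n)}\rangle$ over all permutations
$\pi$. Hence $\Psi$ is an open map, and the sets $[U_1,\dots,U_n]$ form
a base. Within either kind of brackets, $U^{(i)}$ stands for a list of
$i$ copies of $U$.

These bases show that, for $A\subseteq X$, the spaces $A^*$ and $A^\ms$
are subspaces of $X^*$ and $X^\ms$, and that $X$ embeds in both as the
set of words, or multisets, with one element. Concatenation and
multiset union $\uplus$ are continuous: the preimage of a basic open
set is a union of products of two basic open sets, one for each way of
sharing $U_1,\dots,U_n$ between the two arguments.

Subspaces, finite sums and finite products of Noetherian spaces are
Noetherian, and so are $X^*$ and $X^\ms$ when $X$ is
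\cite[Section~9.7]{JGL}. From now on, all spaces are Noetherian.

\section{Stature}
\label{sec:stature}

\begin{definition}
The stature of $X$ is defined by well-founded recursion as
\[
  \st X=\sup\{\st F+1\mid F\text{ a proper closed subset of }X\}.
\]
\end{definition}

Thus $\st X=0$ if and only if $X$ is empty. As with any rank function,
each ordinal below $\st X$ is the stature of a proper closed subset,
and $\st X\leq\varphi(X)$ for every strictly increasing map $\varphi$
from the closed subsets of $X$ to ordinals.

\begin{lemma}
\label{lem:basic}
Let $X$ be a Noetherian space.
\begin{enumerate}
\item If $Y$ is a continuous image of a subspace of $X$, then
  $\st Y\leq\st X$.
\item For all $A,B\subseteq X$, $\st{A\cup B}\leq\st A\oplus\st B$.
\item If $F$ is closed in $X$, then $\st F+\st{X\diff F}\leq\st X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $f$ map $Z\subseteq X$ continuously onto $Y$. For $C$ closed in
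$Y$, let $\widetilde C$ be the closure of $f^{-1}(C)$ in $X$. Since
$C=f(Z\cap\widetilde C)$, the map $C\mapsto\st{\widetilde C}$ is
strictly increasing.

(2) The map $C\mapsto\st{C\cap A}\oplus\st{C\cap B}$ is strictly
increasing on the closed subsets of $A\cup B$.

(3) For $D$ closed in $X\diff F$, the set $F\cup D$ is closed in $X$,
and induction on $D$ gives $\st{F\cup D}\geq\st F+\st D$.
\end{proof}

\begin{lemma}
\label{lem:split}
Let $\st X=\gamma+\omega^a$, where $\omega^a$ is the last term of the
Cantor normal form. Then $X$ has a closed subset $F$ with
$\st F=\gamma$ and $\st{X\diff F}=\omega^a$.
\end{lemma}

\begin{proof}
Take any closed $F$ of stature $\gamma$, and let $U=X\diff F$. By
Lemma~\ref{lem:basic},
\[
  \gamma+\st U\leq\gamma+\omega^a=\gamma\oplus\omega^a\leq\gamma\oplus\st U.
\]
Cancel $\gamma$ in each of the two inequalities.
\end{proof}

\begin{lemma}[Supermodularity]
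\label{lem:super}
For all closed subsets $A$ and $B$ of a Noetherian space,
$\st A\oplus\st B\leq\st{A\cup B}\oplus\st{A\cap B}$.
\end{lemma}

\begin{proof}
We use induction on $\st A\oplus\st B$. Given $\xi<\st A$, choose a
closed set $A_0\subsetneq A$ of stature $\xi$. Replacing $A$ by $A_0$
strictly shrinks $A\cap B$ or $A\cup B$, since a point of $A\diff A_0$
is lost from the former if it lies in $B$, and from the latter if it
does not. Therefore
\[
  \xi\oplus\st B\leq\st{A_0\cup B}\oplus\st{A_0\cap B}
  <\st{A\cup B}\oplus\st{A\cap B}.
\]
The same holds with $A$ and $B$ exchanged, and \eqref{eq:sum} yields
the claim.
\end{proof}

\section{Sums}
\label{sec:sums}

\begin{theorem}
$\st{X+Y}=\st X\oplus\st Y$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:basic}~(2) and Lemma~\ref{lem:super} to the
disjoint closed subsets $X$ and $Y$ of $X+Y$.
\end{proof}

\section{Products}
\label{sec:products}

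Let $\alpha=\st X$ and $\beta=\st Y$. Both bounds are proved by
induction on $\alpha\oplus\beta$.

\begin{proposition}
\label{prop:prod:upper}
$\st{X\times Y}\leq\alpha\otimes\beta$.
\end{proposition}

\begin{proof}
We may assume $\alpha,\beta\neq0$. If $\alpha$ is not a power of
$\omega$, Lemma~\ref{lem:split} splits $X$ into subspaces $F$ and $U$
of smaller statures, with $\st F\oplus\st U=\alpha$. By
Lemma~\ref{lem:basic}~(2),
$\st{X\times Y}\leq(\st F\otimes\beta)\oplus(\st U\otimes\beta)
=\alpha\otimes\beta$. The case where $\beta$ is not a power of $\omega$
is symmetric.

Otherwise, $\alpha\otimes\beta$ is a power of $\omega$. A proper closed
subset $C$ of $X\times Y$ misses some non-empty open rectangle, so
$C\subseteq(F\times Y)\cup(X\times G)$ for some proper closed subsets
$F$ of $X$ and $G$ of $Y$. Hence
$\st C\leq(\st F\otimes\beta)\oplus(\alpha\otimes\st G)<\alpha\otimes\beta$.
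\end{proof}

\begin{proposition}
\label{prop:prod:lower}
$\st{X\times Y}\geq\alpha\otimes\beta$.
\end{proposition}

\begin{proof}
Given $\xi<\alpha$ and $\eta<\beta$, choose closed sets $F\subsetneq X$
and $G\subsetneq Y$ of statures $\xi$ and $\eta$. The closed strips
$A=F\times Y$ and $B=X\times G$ meet in $F\times G$ and do not cover
$X\times Y$. By the induction hypothesis, Lemma~\ref{lem:super} and
Proposition~\ref{prop:prod:upper},
\[
  (\xi\otimes\beta)\oplus(\alpha\otimes\eta)
  \leq\st{A\cup B}\oplus\st{F\times G}
  <\st{X\times Y}\oplus(\xi\otimes\eta).
\]
Lemma~\ref{lem:conway} now applies with $\gamma=\st{X\times Y}$.
\end{proof}

Together, the two propositions give the product formula.

\begin{theorem}
\label{thm:prod}
$\st{X\times Y}=\st X\otimes\st Y$.
\end{theorem}

\section{Finite words}
\label{sec:words}

The upper bound is the same for words and for multisets, so we prove it
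for both at once.

\begin{proposition}
\label{prop:upper}
Let $M$ be either of the constructions $X\mapsto X^*$ and
$X\mapsto X^\ms$. If $\st X<E(a)$, and $\st{MF}<E(a)$ for every proper
closed subset $F$ of $X$, then $\st{MX}\leq E(a)$.
\end{proposition}

\begin{proof}
A proper closed subset $C$ of $MX$ misses a non-empty basic open set,
$\langle U_1,\dots,U_n\rangle$ or $[U_1,\dots,U_n]$. Each
$F_i=X\diff U_i$ is a proper closed subset of $X$. In a word $w$
outside $\langle U_1,\dots,U_n\rangle$, look for the first letter $x_1$
in $U_1$, then for the first later letter $x_2$ in $U_2$, and so on.
The search fails at some step $k\leq n$, and then
\[
  w=w_1x_1w_2\cdots x_{k-1}w_k\qquad\text{with }w_i\in F_i^*.
\]
A multiset outside $[U_1,\dots,U_n]$ is the image under $\Psi$ of such
a word. In both cases, $C$ is therefore covered by continuous images of
the $n$ spaces
\[
  MF_1\times X\times MF_2\times\cdots\times X\times MF_k,
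  \qquad 1\leq k\leq n.
\]
The ordinals below $E(a)$ are closed under $\otimes$ and $\oplus$, so
$\st C<E(a)$ by Theorem~\ref{thm:prod} and
Lemma~\ref{lem:basic}~(1),~(2).
\end{proof}

For the lower bounds, note first that
\begin{equation}
\label{eq:omega}
  \st{X^*}\geq\omega\quad\text{and}\quad\st{X^\ms}\geq\omega
  \qquad\text{if }X\neq\emptyset,
\end{equation}
because the complements of the sets $\langle X^{(n)}\rangle$, and
likewise of the sets $[X^{(n)}]$, form a strictly increasing sequence
of closed sets.

\begin{proposition}
\label{prop:words:lower}
For every proper closed subset $F$ of $X$ and every $n\in\nat$, we have
$\st{X^*}\geq\st{F^*}^n$ and $\st{X^*}\geq\st X^n$.
\end{proposition}

\begin{proof}
Let $U=X\diff F$, and let $Z$ be the subspace of words with exactly $n$
letters in $U$. Each $w\in Z$ factors uniquely as
$w_0x_1w_1\cdots x_nw_n$ with $w_i\in F^*$ and $x_i\in U$. This defines
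a map from $Z$ onto $F^*\times(U\times F^*)^n$. It is continuous, since
for $w\in Z$ and all open subsets $V,V_1,\dots,V_k$ of $X$,
\begin{align*}
  x_i\in V&\iff w\in\langle U^{(i-1)},V\cap U,U^{(n-i)}\rangle,\\
  w_i\in\langle V_1,\dots,V_k\rangle
  &\iff w\in\langle U^{(i)},V_1,\dots,V_k,U^{(n-i)}\rangle.
\end{align*}
Indeed, on each right-hand side, the $n$ listed subsets of $U$ can only
be matched by $x_1,\dots,x_n$, in this order. By
Lemma~\ref{lem:basic}~(1) and Theorem~\ref{thm:prod}, $\st{X^*}$ is at
least the natural product of $n+1$ copies of $\st{F^*}$ and $n$ copies
of $\st U$. All these factors are non-zero, which gives the first
inequality. Taking $F=\emptyset$ gives the second.
\end{proof}

Every non-zero ordinal $\alpha$ is $1+a$ for a unique $a$, and then
$\alpha'=a^\circ$. Since $\emptyset^*$ has a single point, the
following is Theorem~\ref{thm:main}~(3).

\begin{theorem}
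\label{thm:words}
If $\st X=1+a$, then $\st{X^*}=E(a)$.
\end{theorem}

\begin{proof}
We use induction on $a$. The non-empty proper closed subsets $F$ of $X$
have statures $1+b$, where $b$ takes all values below $a$, and
$\st{F^*}=E(b)$ for them. Also, $\st{\emptyset^*}=1$ and $\st X<E(a)$.
Hence $\st{X^*}\leq E(a)$ by Proposition~\ref{prop:upper}. Conversely,
$\lambda=\st{X^*}$ satisfies condition (i) of Lemma~\ref{lem:E} by
\eqref{eq:omega}, and conditions (ii) and (iii) by
Proposition~\ref{prop:words:lower}.
\end{proof}

\section{Finite multisets}
\label{sec:msets}

For $m\in X^\ms$ and $A\subseteq X$, let $m_A$ be the part of $m$ that
lies in $A$. Elements are always counted with multiplicity.

\begin{lemma}
\label{lem:parts}
Let $F$ be closed in $X$, and $U=X\diff F$. The map $m\mapsto m_U$ is
continuous on $X^\ms$. For each $n$, the map $m\mapsto m_F$ is
continuous on the subspace of multisets with exactly $n$ elements in
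$U$.
\end{lemma}

\begin{proof}
Let $V_1,\dots,V_k$ be open in $X$. Then $m_U\in[V_1,\dots,V_k]$ if and
only if $m\in[V_1\cap U,\dots,V_k\cap U]$. If $m$ has exactly $n$
elements in $U$, then $m_F\in[V_1,\dots,V_k]$ if and only if
$m\in[V_1,\dots,V_k,U^{(n)}]$.
\end{proof}

\begin{proposition}
\label{prop:mset:cut}
If $F$ is closed in $X$ and $U=X\diff F$, then
\[
  \st{F^\ms}\,\st{U^\ms}\leq\st{X^\ms}\leq\st{F^\ms}\otimes\st{U^\ms}.
\]
\end{proposition}

\begin{proof}
Union maps $F^\ms\times U^\ms$ continuously onto $X^\ms$, which gives
the second inequality by Theorem~\ref{thm:prod}.

For the first, let $\mu=\st{F^\ms}$, and let $p\colon X^\ms\to U^\ms$
send $m$ to $m_U$. By Lemma~\ref{lem:parts}, $p$ is continuous, and
each of its fibers maps continuously onto $F^\ms$, hence has stature at
least $\mu$. We show that $\st{p^{-1}(D)}\geq\mu\st D$ by induction on
the closed subset $D$ of $U^\ms$. For every closed $D_0\subsetneq D$,
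the set $p^{-1}(D)\diff p^{-1}(D_0)$ contains a fiber, so
Lemma~\ref{lem:basic}~(3) gives
\[
  \st{p^{-1}(D)}\geq\mu\st{D_0}+\mu=\mu(\st{D_0}+1).
\]
The supremum over $D_0$ is $\mu\st D$. Finally, take $D=U^\ms$.
\end{proof}

Let $S_nX$ be the subspace of $X^\ms$ consisting of the multisets with
$n$ elements.

\begin{lemma}
\label{lem:sym}
If $\st X=\alpha$ is an infinite power of $\omega$, then
$\st{S_nX}\geq\alpha^n$.
\end{lemma}

\begin{proof}
We use induction on $n$, for all such $X$ at once; $S_0X$ is a point.
Let $F$ be a proper closed subset of $X$, and $U=X\diff F$. Since
$\st F<\alpha\leq\st F\oplus\st U$ and $\alpha$ is a power of $\omega$,
we have $\st U=\alpha$. By Lemma~\ref{lem:parts}, the multisets with
$n$ elements in $U$ and one in $F$ form a subspace of $S_{n+1}X$ that
maps continuously onto $S_nU\times F$. Hence
$\st{S_{n+1}X}\geq\alpha^n\otimes\st F\geq\alpha^n\st F$. As $\st F$
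takes every value below the limit ordinal $\alpha$, we obtain
$\st{S_{n+1}X}\geq\alpha^{n+1}$.
\end{proof}

\begin{theorem}
\label{thm:mset}
If $\st X=\alpha$, then $\st{X^\ms}=\omega^{\widehat\alpha}$.
\end{theorem}

\begin{proof}
We use induction on $\alpha$. If $\alpha=0$, then $X^\ms$ is a point.
Otherwise, write $\alpha=\gamma+\omega^a$, where $\omega^a$ is the last
term of the Cantor normal form.

If $\gamma\neq0$, take $F$ as in Lemma~\ref{lem:split}. The induction
hypothesis applies to both $F$ and $X\diff F$, so
Proposition~\ref{prop:mset:cut} reads
\[
  \omega^{\widehat\gamma+\omega^{a^\circ}}\leq\st{X^\ms}
  \leq\omega^{\widehat\gamma\oplus\omega^{a^\circ}}.
\]
Since $b\mapsto b^\circ$ is increasing, both exponents equal
$\widehat\alpha$.

If $\gamma=0$, then $\alpha=\omega^a$, and we must show that
$\st{X^\ms}=E(a)$. A proper closed subset $F$ has some stature
$\delta<\omega^a$. Then $\widehat\delta<\omega^{a^\circ}$, so
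$\st{F^\ms}=\omega^{\widehat\delta}<E(a)$. As $\st X<E(a)$,
Proposition~\ref{prop:upper} gives $\st{X^\ms}\leq E(a)$. Conversely,
we check the conditions of Lemma~\ref{lem:E} for $\lambda=\st{X^\ms}$.
Condition (i) is \eqref{eq:omega}. For (ii), given $b<a$ and
$n\in\nat$, choose a closed subset $F$ of stature $\omega^bn<\alpha$;
then $\lambda\geq\st{F^\ms}=\omega^{\omega^{b^\circ}n}=E(b)^n$. For
(iii), if $a$ is critical then $\alpha=a$, and Lemma~\ref{lem:sym}
gives $\lambda\geq a^n$ for all $n$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion and Open Problems}

The proof explains why the same correction $a^\circ$ occurs for words
and for multisets. Words over a space of stature $1+a$ and multisets
over a space of stature $\omega^a$ are both bounded above and below by
finite products of copies of the space and of earlier instances of the
construction. Their common stature $E(a)$ is the first ordinal of the
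form $\omega^{\omega^c}$ that exceeds the statures of all those
factors.

We have not dealt with the other computations of~\cite{GL}, notably
those concerning powerspaces, the prefix topology and sobrification
ranks; none of them is needed for Theorem~\ref{thm:main}. It would be
interesting to know whether the present method determines the statures
of spaces of finite trees, asked for in~\cite{GL}, or of transfinite
words, for which an upper bound is given in~\cite{GHL}.

\end{document}
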